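\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hmargin=2.25cm,vmargin=2.75cm]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\sP}{\mathsf P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cG}{\mathcal G}
\newcommand{\cW}{\mathcal W}
\newcommand{\cE}{\mathcal E}
\newcommand{\bz}{\mathbf z}
\newcommand{\e}{\epsilon}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\av}[1]{\big\langle #1\big\rangle}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\title{Exponential Mixing for White-Forced von Karman Plates---Applications to Panel Flutter without Structural Damping}
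\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
We study a clamped von Karman plate without rotational inertia, placed in a gas flow and driven by a pressure that is white in time. The flow acts either through piston theory or through the delayed force of linear potential theory, so the dynamics are not gradient. We prove that there is exactly one stationary measure, and that the law of every finite energy solution converges to it exponentially fast. The noise may have finite rank, provided it excites sufficiently many modes. No smallness is required of the flow speed, the loads or the noise, and any positive damping suffices. In particular, a panel in potential flow mixes at all subsonic and supersonic speeds with no structural damping. To our knowledge, uniqueness of the stationary measure was open even in the absence of flow. The obstacle is that the nonlinearity is critical and has a non-compact derivative. We overcome it with a bound on the mean energy flux to high frequencies, combined with a relative energy estimate for differences of trajectories.\\[.2cm]
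\noindent{\bf Key terms}: stationary measure, exponential mixing, von Karman plate, panel flutter, generalized coupling
\end{abstract}

\section{Introduction}
This paper concerns the long-time statistics of a thin elastic panel that undergoes large deflections in a gas flow, under a randomly fluctuating pressure. Without noise such a panel may buckle in several ways or flutter, and its fate depends on the initial state. The question is whether noise selects a single statistical regime, and how quickly that regime is reached.

For the von Karman plate, stationary measures are known to exist \cite{kim}. We know of no result on their uniqueness for general damping and loads, with or without a flow. We prove uniqueness, with an exponential rate of convergence.

\subsection{Motivation: Panels under Random Pressure}
Panels on aircraft are loaded both by the mean flow and by turbulent pressure fluctuations. The latter are commonly modeled by a noise $\dot W$ that is white in time and correlated in space; see, e.g., \cite{chow}. For the mean flow, of speed $U\ge0$ in the $x_1$ direction, there are two standard models. {\em Piston theory} gives
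\begin{equation}\label{piston}
u_{tt}+(k_0+k_a)u_t+\Delta^2u-[u,v(u)+F_0]=p-k_aUu_{x_1}+\dot W,
\end{equation}
where $k_0\ge0$ is the structural damping and $k_a>0$ is an aerodynamic coefficient.

In {\em linear potential theory}, with $U\neq1$ and the speed of sound equal to one, the flow can be eliminated after a finite time if its initial perturbation is localized \cite{springer,clw}. What remains is a plate equation with delay. With the random pressure added, it reads
\begin{equation}\label{potential}
u_{tt}+(k_0+1)u_t+\Delta^2u-[u,v(u)+F_0]=p-Uu_{x_1}-q^u+\dot W,
\end{equation}
\begin{equation}\label{q}
q^u(x,t)=\frac1{2\pi}\int_0^{r}\!\!\int_{S^1}\big[(\omega\cdot\nabla)^2u\big]\big(x-s((U,0)+\omega),\,t-s\big)\,d\omega\,ds .
\end{equation}
Here $u$ is extended by zero outside the plate, and the delay $r<\infty$ is determined by $U$ and the shape of the plate. We take \eqref{piston} and \eqref{potential} as our models and treat them together.

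\subsection{Model}
Let $\Omega\subset\R^2$ be a bounded domain with smooth boundary. The von Karman bracket and the Airy stress function are given by
\[
[a,b]=a_{x_1x_1}b_{x_2x_2}+a_{x_2x_2}b_{x_1x_1}-2a_{x_1x_2}b_{x_1x_2},\qquad \Delta^2v(a,b)=-[a,b],\quad v(a,b)\in H^2_0(\Omega),
\]
and $v(u)=v(u,u)$. We fix loads $F_0\in W^{2,\infty}(\Omega)$ and $p\in L^2(\Omega)$, and set
\[
Ku=-[u,F_0],\qquad f(u)=-[u,v(u)]+Ku .
\]

\noindent{\bf Notation:} The norm and inner product of $L^2=L^2(\Omega)$ are $\|\cdot\|$ and $(\cdot,\cdot)$. On $H^2_0=H^2_0(\Omega)$ we use the norm $\|u\|_2=\|\Delta u\|$. Fix $\sigma\in(0,1/2]$ and $r>0$. Let $Z$ be the space of functions in $H^{2-\sigma}(\R^2)$ that vanish outside $\Omega$, with the inherited norm $|\cdot|_*$. Extension by zero embeds $H^2_0$ compactly in $Z$, and
\begin{equation}\label{interp}
\|u\|+\|\nabla u\|_{L^4}\le C|u|_*,\qquad |u|_*\le C\|u\|^{\sigma/2}\|u\|_2^{1-\sigma/2},\qquad u\in H^2_0 .
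\end{equation}
The history of $u$ is $u^t(s)=u(t+s)$, $s\in(-r,0)$, and $\|\cdot\|_h$ is the norm of $L^2(-r,0;Z)$. We write $\pi_\Lambda$ for the spectral projection of the clamped operator $\Delta^2$ onto the eigenvalues $\le\Lambda$, and $\pi_\Lambda^\perp=I-\pi_\Lambda$.

\medskip
The equation that we study is
\begin{equation}\label{plate}
\begin{cases}
u_{tt}+ku_t+\Delta^2u+f(u)=p+Lu+Mu^t+\dot W&\text{in }\Omega,\\
u=\partial_nu=0&\text{on }\partial\Omega,
\end{cases}
\end{equation}
under the standing assumptions
\begin{equation}\label{LM}
k>0,\qquad L:Z\to L^2\ \text{ linear and bounded},\qquad M:L^2(-r,0;Z)\to L^2\ \text{ linear and compact}.
\end{equation}
Neither $L$ nor $M$ has a sign or a symmetry. The noise $W$ is an $L^2$-valued Wiener process with trace class covariance $Q$.

The number of modes that must be forced will depend on the size of the noise. To express this, we call a family $\cQ$ of covariances {\em tight} if
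\begin{equation}\label{tight}
\sup_{Q\in\cQ}\tr Q<\infty,\qquad \lim_{\Lambda\to\infty}\,\sup_{Q\in\cQ}\tr(\pi_\Lambda^\perp Q)=0 .
\end{equation}
For a finite dimensional subspace $\cN\subset L^2$ with orthogonal projection $P$, we define the {\em defect}
\[
\operatorname{def}\cN=\sup\big\{\|u-Pu\|:\ u\in H^2_0,\ \|u\|_2\le1\big\}.
\]
A constant is {\em structural} if it depends only on $\Omega,\sigma,r,k,L,M,F_0,p$ and $\cQ$. Constants $C,c$ are structural unless other arguments are displayed.

\subsection{Energies and Well-Posedness}
The phase space is $Y=H^2_0\times L^2\times L^2(-r,0;Z)$. For $y=(u,w,\eta)\in Y$ we put
\[
|y|^2=\|u\|_2^2+\|w\|^2+\|\eta\|_h^2,\qquad \cE(y)=1+|y|^2+\|\Delta v(u)\|^2 .
\]
The potential energy is
\[
\Phi(u)=\tfrac14\|\Delta v(u)\|^2+\tfrac12(Ku,u).
\]
The following properties of the bracket are known \cite[Chapter 1]{springer}. We recall their derivation in the Appendix.

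\begin{lemma}\label{bracket}
For $a,b,c,d\in H^2_0$ and every $\e>0$,
\begin{gather}
\big\|[a,v(b,c)]\big\|\le C\|a\|_2\|b\|_2\|c\|_2,\qquad \|Ka\|\le C\|a\|_2,\label{sharp}\\
-\big([a,v(b,c)],d\big)=\big(\Delta v(a,d),\Delta v(b,c)\big),\qquad \|\Delta v(a,b)\|\le C|a|_*|b|_*,\label{weak}\\
(Ka,b)=(a,Kb),\qquad |(Ka,b)|\le C|a|_*|b|_*,\label{Kweak}\\
|a|_*^2\le\e\big(\|a\|_2^2+\|\Delta v(a)\|^2\big)+C(\e).\label{coercive}
\end{gather}
In particular $\Phi'=f$ and $(f(u),u)=\|\Delta v(u)\|^2+(Ku,u)$.
\end{lemma}

\begin{proposition}\label{well}
For every $y\in Y$, problem \eqref{plate} has a unique adapted mild solution $y(t)=(u(t),u_t(t),u^t)$ with $y(0)=y$ and paths in $C([0,\infty);Y)$. The solutions define a Feller Markov semigroup with transition probabilities $\sP_t(y,\cdot)$.
\end{proposition}

This is proved in Section \ref{s:diss}.

\subsection{Results and Discussion}
\subsubsection{Main Results}
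For $\psi:Y\to\R$, let $\|\psi\|_{BL}$ be the sum of its supremum norm and its Lipschitz constant.

\begin{theorem}\label{main}
Assume \eqref{LM}, and let $\cQ$ be a tight family. There is a structural constant $\e_0>0$ with the following property. Suppose that $Q\in\cQ$, and that the range of $Q^{1/2}$ contains a finite dimensional subspace $\cN$ with $\operatorname{def}\cN\le\e_0$. Then \eqref{plate} has exactly one stationary measure $\mu$ on $Y$. Moreover, there are $C_Q,\gamma>0$, depending also on $Q$, such that
\begin{equation}\label{mixing}
\Big|\E\,\psi(y(t))-\int_Y\psi\,d\mu\Big|\le C_Q\,e^{-\gamma t}\,\cE(y(0))^{1/2}\,\|\psi\|_{BL}
\end{equation}
for all $t\ge0$, all $y(0)\in Y$ and all bounded Lipschitz $\psi$.
\end{theorem}

When $M=0$ the history is redundant. Applying \eqref{mixing} to functions of $(u,u_t)$ then gives the same conclusions on $H^2_0\times L^2$.

\begin{theorem}\label{flutter}
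Theorem \ref{main} applies to the piston model \eqref{piston} for all $U\ge0$ and $k_0\ge0$. It applies to the potential flow model \eqref{potential} for all $0\le U\ne1$ and $k_0\ge0$. In particular, no structural damping is needed.
\end{theorem}

The hypothesis on the noise covers the usual cases. Below, the $W_j$ are independent standard Brownian motions.

\begin{corollary}\label{examples}
Fix $s_0\in(0,1/2)$ and $B_0>0$. There are $N_0\in\mathbb N$ and $h_0>0$ such that the conclusions of Theorem \ref{main} hold for every finite or infinite sum $W=\sum_j\varphi_jW_j$ with $\sum_j\|\varphi_j\|^2_{H^{s_0}(\Omega)}\le B_0$, provided the span of the $\varphi_j$ contains one of the following:
\begin{enumerate}
\item[(a)] the first $N_0$ eigenfunctions of the clamped plate;
\item[(b)] the indicator functions of the cells cut from $\Omega$ by a square grid of mesh at most $h_0$.
\end{enumerate}
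The conclusions also hold for every injective trace class covariance $Q$.
\end{corollary}

The forced modes may have arbitrarily small nonzero amplitudes, and $N_0$ and $h_0$ do not depend on how small these are.

\subsubsection{Earlier Work and Its Relation to Ours}
\begin{itemize}
\item {\em Random plates and beams.} Kim \cite{kim} constructed invariant measures for the stochastic von Karman plate. For nonlinear beams, see \cite{chow} on well-posedness and \cite{bos} on the existence of invariant measures.

\item {\em Mixing for damped waves.} Martirosyan \cite{mart} proved exponential mixing for the white-forced wave equation in three dimensions with subcubic nonlinearity. His argument uses that $f(u)-f(\tilde u)$ has uniformly small high modes, relative to the energy norm of $u-\tilde u$. Bounded localized noise was treated in \cite{lwxzz}. Liu and Lu \cite{liulu} recently obtained a spectral gap for the cubic wave equation with degenerate noise. For these equations $f'(u)$ is a multiplication operator, and for each $u$ it is compact from $H^1_0$ to $L^2$. For the plate, $f'(u)$ contains the second order operator $z\mapsto-[z,v(u)]$, which is not compact from $H^2_0$ to $L^2$.

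\item {\em Deterministic plates.} Compact attractors for the von Karman plate with arbitrary damping were obtained by compensated compactness \cite{kh,springer}. Without a gradient structure, finite dimensionality was proved by covering the velocities on the attractor with a finite net of smooth functions; see \cite{glw}, \cite{clw} for the delayed model, and Howell, Lasiecka and Webster \cite{hlw} for piston theory. We use their splitting of the velocity into a smooth part and a small part. In our setting there is no compact invariant set, because white noise drives every trajectory to arbitrarily high energies.

\item {\em Probabilistic tools.} We use the weak Harris theorem of Hairer, Mattingly and Scheutzow \cite{hms}, and the generalized couplings of Butkovsky, Kulik and Scheutzow \cite{bks}. Distances with exponential weights go back to \cite{hm}. Small powers of the norm are used in \cite{bks,liulu}.
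\end{itemize}

\subsubsection{Main Steps of the Proof}
\begin{enumerate}
\item The high modes of the velocity are small in the time-averaged mean square, uniformly over $\cQ$ (Proposition \ref{flux}). We get this from the energy balance, by averaging the flux over many widely separated frequencies. The argument is a quantitative form of the energy method of \cite{ball,kh}. It requires no gain of regularity.

\item Consider a unit time interval on which one trajectory has moderate energy and nearly smooth velocity. On such an interval a finite rank feedback pulls any nearby trajectory towards it (Proposition \ref{good}). We use a relative energy, as in \cite{daf}, so that only the velocity of the first trajectory appears in the critical term.

\item On the remaining intervals, differences grow at a rate that is linear in the energy. We measure distances by a power $|y-y'|^{\Theta/T}$ of the norm, with $\Theta$ fixed and the time step $T$ large. The averaged estimate of the first step then suffices for an exponential rate (Proposition \ref{contract}).
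\end{enumerate}

\section{Coupling Distances and a Criterion for Mixing}\label{s:crit}
For a continuous function $d\ge0$ on $Y\times Y$ and probability measures $\mu_1,\mu_2$, let $\cW_d(\mu_1,\mu_2)$ be the infimum of $\E\,d(y_1,y_2)$ over all couplings of $\mu_1$ and $\mu_2$. The following is a version of \cite[Theorem 4.8]{hms}. A proof is included in the Appendix.

\begin{theorem}[Weak Harris Theorem]\label{harris}
Let $\sP_t$ be a Feller semigroup on $Y$. Let $V\ge1$ be continuous, with $\sP_tV\le e^{-2at}V+b_*$ for some $a,b_*>0$ and all $t\ge0$. Let $d$ be continuous and symmetric, vanish on the diagonal, and satisfy $\min\{1,|y-y'|\}\le d(y,y')\le1$. Assume:
\begin{enumerate}
\item[(C)] there is $T>0$ such that $\cW_d\big(\sP_T(y,\cdot),\sP_T(y',\cdot)\big)\le\frac12d(y,y')$ whenever $d(y,y')<1$;
\item[(S)] for every $R$ and all sufficiently large $t$,
\[
\sup\big\{\cW_d\big(\sP_t(y,\cdot),\sP_t(y',\cdot)\big):\ V(y),V(y')\le R\big\}<1 .
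\]
\end{enumerate}
Then there is a unique stationary measure $\mu$. For some $C',\gamma>0$ it satisfies
\[
\cW_d(\sP_t(y,\cdot),\mu)\le C'e^{-\gamma t}V(y)^{1/2},\qquad y\in Y,\ t\ge0 .
\]
\end{theorem}

We also use two standard consequences of the Girsanov and Cameron--Martin theorems; see \cite{dz} and, for the first, the appendix of \cite{bks}. Let $\cN$ be a finite dimensional subspace of the range of $Q^{1/2}$. The pseudo-inverse $Q^{-1/2}$ is then bounded on $\cN$. Let $h$ be an adapted $\cN$-valued process with $\int_0^T\|Q^{-1/2}h\|^2dt\le\mathfrak a^2$ almost surely.
\begin{enumerate}
\item[(G1)] The law of $W+\int_0^\cdot h$ on $[0,T]$ is absolutely continuous with respect to that of $W$. Their total variation distance is at most $\mathfrak a$.
\item[(G2)] If $h$ is deterministic and $\mathcal S$ is a measurable set of paths with $\mathcal S=-\mathcal S$, then
\[
\PP\Big(W-\int_0^\cdot h\in\mathcal S\Big)\ge e^{-\mathfrak a^2/2}\,\PP(W\in\mathcal S).
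\]
\end{enumerate}

\section{Estimates for Differences of Trajectories}\label{s:diff}
This section is deterministic. Functions of time belong to $C(I;H^2_0)\cap C^1(I;L^2)$ on an interval $I$. When a history is needed it lies in $L^2(-r,0;Z)$, and we write $\bz=(z,z_t,z^t)$. Every differential identity below is justified by applying $\pi_\Lambda$ to the functions involved and letting $\Lambda\to\infty$ in the integrated form.

Fix $\nu\in(0,k/2]$ so small that $|2\nu(u,w)|+\nu k\|u\|^2\le\frac12(\|u\|_2^2+\|w\|^2)$. Given $\lambda\ge0$ and an orthogonal projection $P$ in $L^2$, define for $y=(u,w,\eta)$
\[
N_\lambda(y)=\|w\|^2+\|u\|_2^2+2\nu(u,w)+\nu k\|u\|^2+\lambda\|Pu\|^2+\ell\int_{-r}^0\Big(2+\frac sr\Big)|\eta(s)|_*^2\,ds .
\]
The structural constant $\ell\ge1$ is fixed in the next proof. Independently of $\lambda$ and $P$,
\begin{equation}\label{equiv}
\tfrac12\big(|y|^2+\lambda\|Pu\|^2\big)\le N_\lambda(y)\le C\big(|y|^2+\lambda\|Pu\|^2\big).
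\end{equation}

\begin{lemma}\label{mult}
There is a structural $\alpha\in(0,1/2]$ with the following property. If
\[
z_{tt}+kz_t+\Delta^2z+\lambda Pz=Lz+Mz^t+g,\qquad g\in L^1(I;L^2),
\]
then $N=N_\lambda(\bz)$ is absolutely continuous and
\begin{equation}\label{multeq}
N'+8\alpha N\le C|z|_*^2+2(g,z_t+\nu z).
\end{equation}
\end{lemma}

\begin{proof}
The integral in $N_\lambda(\bz)$ has derivative $2|z(t)|_*^2-|z(t-r)|_*^2-r^{-1}\|z^t\|_h^2$. Multiply the equation by $2(z_t+\nu z)$ and use $k-\nu\ge\nu$. This gives
\[
N'+2\nu\big(\|z_t\|^2+\|z\|_2^2+\lambda\|Pz\|^2\big)+\frac\ell r\|z^t\|_h^2\le2\ell|z|_*^2+2(Lz+Mz^t+g,\,z_t+\nu z).
\]
By \eqref{LM},
\[
2(Lz+Mz^t,z_t+\nu z)\le\nu\big(\|z_t\|^2+\|z\|_2^2\big)+C_*\big(|z|_*^2+\|z^t\|_h^2\big),
\]
where $C_*$ does not depend on $\ell$. Take $\ell=1+r(C_*+1)$ and use \eqref{equiv}.
\end{proof}

Next we decompose the nonlinear term. Define the relative potential and the Taylor remainder by
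\begin{align*}
\Psi(u,z)&=\Phi(u+z)-\Phi(u)-(f(u),z)=\int_0^1\big(f(u+sz)-f(u),z\big)\,ds,\\
\cR(u,z)&=f(u+z)-f(u)-f'(u)z=-2[z,v(u,z)]-[u,v(z)]-[z,v(z)].
\end{align*}

\begin{lemma}\label{nonlin}
For $u,z,\varphi\in H^2_0$, write $F=f(u+z)-f(u)$ and $D=1+\|u\|_2^2+\|u+z\|_2^2$. Then
\begin{gather}
\|F\|\le CD\|z\|_2,\qquad |(F,\varphi)|\le CD|z|_*|\varphi|_*,\qquad|\Psi|\le CD|z|_*^2,\label{Fest}\\
\|\cR\|\le CD^{1/2}\|z\|_2^2,\qquad|(\cR,\varphi)|\le CD^{1/2}|z|_*^2|\varphi|_* .\label{Rest}
\end{gather}
For time-dependent $u$ and $z$,
\begin{equation}\label{chain}
\frac d{dt}\Phi(u)=(f(u),u_t),\qquad \frac d{dt}\Psi(u,z)=(F,z_t)+(\cR,u_t).
\end{equation}
\end{lemma}

\begin{proof}
Expand the trilinear terms. The $L^2$ bounds follow from \eqref{sharp}, and the other bounds follow from \eqref{weak} and \eqref{Kweak}. Since $f=\Phi'$, the operator $f'(u)$ is symmetric. Hence $\partial_z\Psi=F$ and $\partial_u\Psi=\cR$, which gives \eqref{chain}.
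\end{proof}

We apply these lemmas to the equation for a difference $z$, with a feedback term and a given reference function $u$:
\begin{equation}\label{difference}
z_{tt}+kz_t+\Delta^2z+\lambda Pz=Lz+Mz^t-\big(f(u+z)-f(u)\big).
\end{equation}
For every $\lambda\ge0$, \eqref{multeq} and \eqref{Fest} give the crude bound
\begin{equation}\label{crude}
N'\le C\big(1+\|u\|_2^2+\|u+z\|_2^2\big)N,\qquad N=N_\lambda(\bz).
\end{equation}

Now let $P$ be the projection onto a subspace $\cN$ with $\operatorname{def}\cN\le\e_0$, and let $\lambda=\e_0^{-2}$. Then
\[
\|z\|\le\|Pz\|+\e_0\|z\|_2\le2\e_0\big(\|z\|_2^2+\lambda\|Pz\|^2\big)^{1/2}.
\]
By \eqref{interp} and \eqref{equiv}, it follows that
\begin{equation}\label{beta}
|z|_*^2\le\beta N_\lambda(\bz),\qquad\beta=C\e_0^\sigma .
\end{equation}
Thus $\beta$ can be made as small as we wish by the choice of $\e_0$.

\begin{proposition}\label{good}
There is a structural $c_1>0$, and for all $\rho,\Lambda\ge1$ there is $\beta_0(\rho,\Lambda)>0$, with the following property. Assume \eqref{beta} with $\beta\le\beta_0(\rho,\Lambda)$. Let $z$ solve \eqref{difference} on $I=[t_0,t_0+1]$, and suppose that
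\[
\sup_I\|u\|_2\le\rho,\qquad\sup_I\|u_t\|\le\rho,\qquad\rho\int_I\|\pi_\Lambda^\perp u_t\|\,dt\le c_1,\qquad\sup_I\|z\|_2\le1 .
\]
Then $N_\lambda(\bz(t_0+1))\le e^{-\alpha}N_\lambda(\bz(t_0))$.
\end{proposition}

\begin{proof}
Put $N=N_\lambda(\bz)$ and $\widetilde N=N+2\Psi(u,z)$. By \eqref{multeq} with $g=-F$, and by \eqref{chain},
\[
\widetilde N'+8\alpha N\le C|z|_*^2-2\nu(F,z)+2(\cR,u_t).
\]
Here $D\le C\rho^2$. By \eqref{Fest} and \eqref{beta}, the first two terms on the right are at most $C\rho^2\beta N$, and so is $|\Psi|$.

In the last term we split $u_t=\pi_\Lambda^\perp u_t+\pi_\Lambda u_t$ and use the two bounds in \eqref{Rest}. Since $|\pi_\Lambda u_t|_*\le C\Lambda^{1/2}\rho$, we obtain
\[
\widetilde N'+8\alpha N\le C_2\Big(\rho\|\pi_\Lambda^\perp u_t\|+\rho^2\Lambda^{1/2}\beta\Big)N
\]
with a structural $C_2$. Choose $\beta_0$ so that $C_2\rho^2\Lambda^{1/2}\beta_0\le\alpha$ and $e^{-\alpha}N\le\widetilde N\le e^{\alpha}N$. As $\alpha\le1/2$, we have $7e^{-\alpha}\ge4$ and $e^\alpha\le2$. Therefore
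\[
\widetilde N'\le\big(-4\alpha+2C_2\rho\|\pi_\Lambda^\perp u_t\|\big)\widetilde N .
\]
With $c_1=\alpha/(2C_2)$ this yields $\widetilde N(t_0+1)\le e^{-3\alpha}\widetilde N(t_0)$. Passing back from $\widetilde N$ to $N$ costs a factor $e^{2\alpha}$.
\end{proof}

\section{Dissipativity of the Markov Process}\label{s:diss}
From now on $Q\in\cQ$. Let $V(y)=N_\lambda(y)|_{\lambda=0}+2\Phi(u)+C_0$. By \eqref{Kweak} and \eqref{coercive}, we can fix a structural $C_0$ so that
\begin{equation}\label{Vequiv}
V\ge1,\qquad c\,\cE\le V\le C\cE\le C(1+|y|^4).
\end{equation}
We abbreviate $V(t)=V(y(t))$.

\begin{proof}[Proof of Proposition \ref{well}]
The equation $u_{tt}+\Delta^2u=0$, together with the shift of the history, generates a $C_0$ semigroup $S_t$ on $Y$. The mild form of \eqref{plate} is
\begin{equation}\label{mild}
y(t)=S_ty+\int_0^tS_{t-s}\,\mathcal F(y(s))\,ds+\zeta(t),\qquad\zeta(t)=\int_0^tS_{t-s}\,(0,dW(s),0),
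\end{equation}
where $\mathcal F(u,w,\eta)=(0,\,p-kw+Lu+M\eta-f(u),\,0)$. The map $\mathcal F$ is Lipschitz on bounded subsets of $Y$, by \eqref{Fest}. The free plate group is unitary on $H^2_0\times L^2$, so the Gaussian process $\zeta$ has continuous paths in $Y$. Picard iteration gives a unique maximal solution. It is a measurable function of $y$ and the path of $W$, and it depends continuously on $y$ and $\zeta$.

Repeat the computation of Lemma \ref{mult} with $\lambda=0$ and $g=p-f(u)$, now using It\^o's formula. Up to the explosion time,
\[
dV\le\Big(-c|y|^2-2\nu\|\Delta v(u)\|^2+C|u|_*^2+2(p,u_t+\nu u)+\tr Q\Big)dt+dm,
\]
where $dm=2(u_t+\nu u,dW)$. By \eqref{coercive} and \eqref{Vequiv}, there are structural $a,b,c_m>0$ such that
\begin{equation}\label{lyap}
dV\le(-2aV+b)\,dt+dm,\qquad d\langle m\rangle\le c_mV\,dt .
\end{equation}
Stopping at the exit times from large balls shows that there is no explosion. The Markov and Feller properties follow from uniqueness and continuous dependence \cite{dz}.
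\end{proof}

\begin{lemma}\label{moments}
Let $\kappa_0=2a/c_m$. For $t\ge0$ and integers $n\ge0$, $j\ge1$,
\begin{align}
\E V(t)&\le e^{-2at}V(0)+b/(2a),\label{m0}\\
\E\exp\big(sV(t)\big)&\le\exp\big(se^{-at}V(0)+sb/a\big),&&0\le s\le\kappa_0,\label{m1}\\
\E\exp\Big(s\int_0^tV\Big)&\le\exp\big(s(V(0)+bt)/a\big),&&0\le s\le a\kappa_0,\label{m2}\\
\E\sup_{[n,n+1]}V^j&\le C(j)\big(1+e^{-an}V(0)\big)^j.\label{m3}
\end{align}
\end{lemma}

\begin{proof}
The bound \eqref{m0} follows from \eqref{lyap} by localization and Fatou's lemma. For $0\le s\le\kappa_0$, \eqref{lyap} gives
\begin{equation}\label{super}
s\Big(V(t)-V(0)+a\int_0^tV-bt\Big)\le s\,m(t)-\frac{s^2}2\langle m\rangle(t).
\end{equation}
The exponential of the right side is a supermartingale, and \eqref{m2} follows.

For \eqref{m1}, fix $t$ and put $\widehat V(t')=e^{a(t'-t)}V(t')$ for $t'\le t$. Then
\[
d\widehat V\le\big(-a\widehat V+be^{a(t'-t)}\big)dt'+d\widehat m,\qquad d\langle\widehat m\rangle\le c_m\widehat V\,dt'.
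\]
Hence $s\big(\widehat V(t)-\widehat V(0)-b/a\big)\le s\,\widehat m(t)-\frac{s^2}2\langle\widehat m\rangle(t)$, and \eqref{m1} follows in the same way.

Finally, apply \eqref{super} from time $n$ onwards, together with the maximal inequality for supermartingales. For $\varsigma\ge0$ this gives
\[
\PP\Big(\sup_{[n,n+1]}V\ge V(n)+b+\varsigma\Big)\le e^{-\kappa_0\varsigma}.
\]
Combining this with \eqref{m1} at $t=n$ proves \eqref{m3}.
\end{proof}

\section{Compactness in the Mean of the Velocity}\label{s:flux}
For a process $X$ we write $\av X=T^{-1}\,\E\int_0^TX(t)\,dt$. The symbol $o(1)$ denotes a quantity that tends to zero as $T\to\infty$, uniformly for initial data with $V(0)\le R$, for each fixed $R$. By \eqref{m3},
\begin{equation}\label{avmom}
\av{V^j}\le C(j)+o(1),
\end{equation}
where $C(j)$ does not depend on $R$.

\begin{proposition}\label{flux}
For every $\e>0$ there is $\Lambda\ge1$, depending only on $\e$ and the structural data, such that for all $Q\in\cQ$,
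\[
\av{\|\pi_\Lambda^\perp u_t\|^2}\le\e+o(1).
\]
\end{proposition}

\begin{proof}
Set
\[
\chi(\Lambda)=\|\pi_\Lambda^\perp p\|+\|\pi_\Lambda^\perp L\|_{H^2_0\to L^2}+\|\pi_\Lambda^\perp M\|+\sup_{Q\in\cQ}\tr(\pi_\Lambda^\perp Q).
\]
The operators $L|_{H^2_0}$ and $M$ are compact and $\cQ$ is tight. Hence $\chi(\Lambda)$ decreases to zero as $\Lambda\to\infty$.

{\em Step 1: the energy balance.} Apply It\^o's formula to $\frac12(\|\pi_\Lambda^\perp u_t\|^2+\|\pi_\Lambda^\perp u\|_2^2)$ and average. The martingale has mean zero, and the endpoint terms are $o(1)$ by \eqref{m3}. Using \eqref{avmom} for the linear terms, we find
\begin{equation}\label{balance}
k\av{\|\pi_\Lambda^\perp u_t\|^2}\le-\av{(f(u),\pi_\Lambda^\perp u_t)}+C\chi(\Lambda)+o(1).
\end{equation}

{\em Step 2: the flux.} Let $\Lambda'\ge\Lambda$ and $u'=\pi_{\Lambda'}u$. By \eqref{chain}, both $(f(u),u_t)$ and $(f(u'),u'_t)$ are time derivatives of quantities bounded by $CV^2$. Their averages are therefore $o(1)$. Consequently
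\begin{align*}
-\av{(f(u),\pi_\Lambda^\perp u_t)}&=\av{(f(u),\pi_\Lambda u_t)}+o(1)\\
&=\av{\big(f(u)-f(u'),\pi_\Lambda u_t\big)}-\av{\big(f(u'),(\pi_{\Lambda'}-\pi_\Lambda)u_t\big)}+o(1).
\end{align*}
By \eqref{interp}, we have $|u-u'|_*\le C\Lambda'^{-\sigma/4}\|u\|_2$ and $|\pi_\Lambda u_t|_*\le C\Lambda^{1/2}\|u_t\|$. So \eqref{Fest} bounds the first integrand by $C\Lambda'^{-\sigma/4}\Lambda^{1/2}V^2$. For the second we use $\|f(u')\|\le CV^{3/2}$ and the Cauchy--Schwarz inequality. Inserting both bounds in \eqref{balance} gives
\begin{equation}\label{twoscale}
k\av{\|\pi_\Lambda^\perp u_t\|^2}\le C\Big(\Lambda'^{-\sigma/4}\Lambda^{1/2}+\chi(\Lambda)+\av{\|(\pi_{\Lambda'}-\pi_\Lambda)u_t\|^2}^{1/2}\Big)+o(1).
\end{equation}

{\em Step 3: averaging over scales.} Take $\Lambda_1\ge2$ and $\Lambda_{j+1}=\Lambda_j^{6/\sigma}$, so that $\Lambda_{j+1}^{-\sigma/4}\Lambda_j^{1/2}=\Lambda_j^{-1}$. The projections $\pi_{\Lambda_{j+1}}-\pi_{\Lambda_j}$ are mutually orthogonal. Hence
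\[
\frac1J\sum_{j=1}^J\av{\|(\pi_{\Lambda_{j+1}}-\pi_{\Lambda_j})u_t\|^2}^{1/2}\le J^{-1/2}\av{\|u_t\|^2}^{1/2}\le CJ^{-1/2}+o(1).
\]
The left side of \eqref{twoscale} is nonincreasing in $\Lambda$. Averaging \eqref{twoscale} over the pairs $(\Lambda_j,\Lambda_{j+1})$, $1\le j\le J$, therefore yields
\[
k\av{\|\pi_{\Lambda_J}^\perp u_t\|^2}\le C\big(\Lambda_1^{-1}+\chi(\Lambda_1)+J^{-1/2}\big)+o(1).
\]
It remains to choose $\Lambda_1$ and $J$ large.
\end{proof}

We now count the time intervals on which Proposition \ref{good} cannot be applied. Given $\rho$ and $\Lambda$, call an integer $n\ge0$ {\em bad} if
\[
\sup_{[n,n+1]}|y(t)|>\rho\qquad\text{or}\qquad\rho\int_n^{n+1}\|\pi_\Lambda^\perp u_t\|\,dt>c_1 .
\]
Let $V_n=\sup_{[n,n+1]}V$. By \eqref{crude} and \eqref{Vequiv}, there is a structural $C_5\ge1$ such that solutions of \eqref{difference} satisfy
\begin{equation}\label{crude2}
N'\le C_5V(t)N\qquad\text{as long as }\|z\|_2\le1 .
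\end{equation}
For an integer $T$, define the event
\begin{equation}\label{Gdef}
\cG_T=\Big\{\sum_{n<T,\ n\text{ bad}}(\alpha+C_5V_n)\le\frac{\alpha T}2\Big\}.
\end{equation}

\begin{lemma}\label{goodevent}
For every $\e_1>0$ there are $\rho,\Lambda\ge1$, depending only on $\e_1$ and the structural data, such that $\PP(\cG_T^c)\le\e_1/2+o(1)$.
\end{lemma}

\begin{proof}
By Markov's inequality, \eqref{m3} and Proposition \ref{flux},
\[
\frac1T\sum_{n<T}\PP(n\text{ is bad})\le C\rho^{-2}+\frac{\rho\,\e^{1/2}}{c_1}+o(1),\qquad\frac1T\sum_{n<T}\E(\alpha+C_5V_n)^2\le C+o(1).
\]
The Markov and Cauchy--Schwarz inequalities then give $\PP(\cG_T^c)\le C(\rho^{-2}+\rho\,\e^{1/2})^{1/2}+o(1)$. Choose first $\rho$ large, and then $\e$ small.
\end{proof}

\section{Analysis of the Coupled Dynamics}\label{s:coupling}
Put $\kappa=\kappa_0/4$. For parameters $\theta,\delta\in(0,1]$ define
\begin{equation}\label{d}
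d(y,y')=\min\Big\{1,\ \delta^{-1}e^{\kappa(V(y)+V(y'))}|y-y'|^\theta\Big\}.
\end{equation}
This function is continuous and symmetric, and $\min\{1,|y-y'|\}\le d\le1$. We verify conditions (C) and (S) of Theorem \ref{harris} for it.

\subsection{Contraction of Nearby States}
\begin{proposition}\label{contract}
There is a structural $\e_0'>0$ with the following property. If $\e_0\le\e_0'$ and $Q,\cN$ are as in Theorem \ref{main}, then (C) holds for some $T,\theta,\delta$.
\end{proposition}

\begin{proof}
{\em Step 1: preliminary bounds.} Let $y(\cdot)$ and $y'(\cdot)$ be solutions of \eqref{plate}, coupled in any way. Put $\Sigma(t)=V(y(t))+V(y'(t))$ and $\Sigma_0=\Sigma(0)$. By \eqref{m1}, \eqref{m2} and the Cauchy--Schwarz inequality,
\begin{align}
\big(\E\,e^{2\kappa\Sigma(T)}\big)^{1/2}&\le B\exp\big(\kappa e^{-aT}\Sigma_0\big),\qquad B=e^{2\kappa b/a},\label{S1}\\
\E\exp\Big(s\int_0^T\Sigma\Big)&\le\exp\big(s(\Sigma_0+2bT)/a\big),\qquad0\le s\le a\kappa_0/2 .\label{S2}
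\end{align}
Suppose that $\bz=y'-y$ solves \eqref{difference} with some $\lambda\ge0$ up to a time $\tau$, and with $\lambda=0$ afterwards. Setting $\lambda$ to zero does not increase $N_\lambda$. So \eqref{crude} and \eqref{equiv} give
\begin{equation}\label{growth}
|\bz(T)|\le C_\lambda|\bz(0)|\exp\Big(C_3\int_0^T\Sigma\Big),\qquad C_\lambda=C(1+\lambda)^{1/2},
\end{equation}
where $C_3$ is structural. Put $C_4=2C_3b/a$.

{\em Step 2: the parameters.} Choose structural constants $\Theta$, $\e_1$ and $R$, in this order, such that
\begin{equation}\label{choice}
Be^{-\alpha\Theta/4}\le\frac1{16},\qquad B\,\e_1^{1/4}e^{C_4\Theta}\le\frac1{16},\qquad e^{\kappa R/2}\ge4Be^{C_4\Theta}.
\end{equation}
Take $\rho$ and $\Lambda$ from Lemma \ref{goodevent}. Choose $\e_0'$ so that $\e_0\le\e_0'$ implies $\beta\le\beta_0(\rho,\Lambda)$ in \eqref{beta}. Thus $\e_0'$ is structural.

Now fix $\e_0$, $Q$ and $\cN$. Let $\lambda=\e_0^{-2}$, and let $P$ be the projection onto $\cN$. We take $T\ge\Theta$ to be a large integer and set
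\[
\theta=\Theta/T .
\]
For large $T$, the bound \eqref{S2} applies with $s\le4C_3\theta$. The parameter $\delta$ is chosen last.

Let $y\ne y'$ satisfy $d(y,y')<1$. Write $\bz_0=y'-y$ and $\Sigma_0=V(y)+V(y')$. Then
\begin{equation}\label{dsmall}
d(y,y')=\delta^{-1}e^{\kappa\Sigma_0}|\bz_0|^\theta,\qquad|\bz_0|<\delta^{1/\theta}.
\end{equation}

{\em Step 3: high energy, $\Sigma_0\ge R$.} Drive both solutions by the same noise. Their difference solves \eqref{difference} with $\lambda=0$. By \eqref{growth}, \eqref{S1} and \eqref{S2},
\[
\E\Big[e^{\kappa\Sigma(T)}|\bz(T)|^\theta\Big]\le C^\theta Be^{C_4\Theta}\exp\Big(\big(\kappa e^{-aT}+C_3\theta/a\big)\Sigma_0\Big)|\bz_0|^\theta .
\]
For large $T$ we have $C^\theta\le2$ and $\kappa e^{-aT}+C_3\theta/a\le\kappa/2$. By the last inequality in \eqref{choice}, the right side is then at most $\frac12e^{\kappa\Sigma_0}|\bz_0|^\theta$. This proves (C) in the present case, for every $\delta$.

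{\em Step 4: low energy, $\Sigma_0<R$; the controlled process.} Let $y(\cdot)$ be the solution from $y$ driven by $W$. Let $\tilde y(\cdot)$ be the solution from $y'$ driven by $W+\int_0^\cdot h$, where
\[
h=-\lambda P(\tilde u-u)\,\mathbf 1_{\{t<\tau\}},\qquad\tau=\inf\big\{t:\ |\tilde y(t)-y(t)|\ge\Gamma|\bz_0|\big\}.
\]
The number $\Gamma=\Gamma(\lambda,\rho,T)\ge2$ is fixed below. We require $\Gamma\delta^{1/\theta}\le1$. Then $\bz=\tilde y-y$ satisfies $|\bz|\le1$ up to time $\tau$. It solves \eqref{difference} before $\tau$, and the same equation with $\lambda=0$ after $\tau$.

The control takes values in $\cN$, and $\|h\|\le C\lambda\Gamma|\bz_0|$. By (G1), $\tilde y$ exists on $[0,T]$ almost surely. Also by (G1), its law is within total variation distance $C'|\bz_0|$ of the law of the true solution from $y'$, where $C'=C'(Q,\cN,\lambda,\Gamma,T)$. By the gluing lemma \cite{villani}, we may enlarge the probability space so that it carries a process $y'(\cdot)$ with the law of that true solution, and such that
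\begin{equation}\label{tv}
\PP(\mathcal H^c)\le C'|\bz_0|,\qquad\mathcal H=\{\tilde y=y'\text{ on }[0,T]\}.
\end{equation}

Let $\cG_T$ be the event \eqref{Gdef} for the trajectory $y(\cdot)$. By Lemma \ref{goodevent}, $\PP(\cG_T^c)\le\e_1$ for large $T$, uniformly over the initial states under consideration.

If $n$ is not bad, then $V_n\le C\rho^4$ by \eqref{Vequiv}. So on $\cG_T$ we have $\int_0^TV\le(C\rho^4+\alpha)T$. By \eqref{crude2} and \eqref{equiv}, we can therefore fix $\Gamma(\lambda,\rho,T)$ so that $|\bz(t)|\le\frac12\Gamma|\bz_0|$ on $\cG_T$ for all $t\le\min\{\tau,T\}$. Hence $\tau>T$ on $\cG_T$.

Now apply \eqref{crude2} on the bad intervals and Proposition \ref{good} on the others. On $\cG_T$ this gives
\[
N_\lambda(\bz(T))\le N_\lambda(\bz_0)\exp\Big(-\alpha T+\sum_{n<T,\ n\text{ bad}}(\alpha+C_5V_n)\Big)\le e^{-\alpha T/2}N_\lambda(\bz_0).
\]
In particular, $|\bz(T)|\le C_\lambda e^{-\alpha T/4}|\bz_0|$ on $\cG_T$.

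{\em Step 5: low energy; the estimate.} On $\mathcal H$ we have $\bz=y'-y$, and \eqref{growth} is available. Therefore, on $\mathcal H$,
\[
\frac{|y'(T)-y(T)|^\theta}{|\bz_0|^\theta}\le C_\lambda^\theta\Big(e^{-\alpha\Theta/4}+\mathbf 1_{\cG_T^c}\exp\Big(C_3\theta\int_0^T\Sigma\Big)\Big).
\]
Multiply by $e^{\kappa\Sigma(T)}$ and take expectations. We use H\"older's inequality with exponents $2,4,4$, together with \eqref{S1} and \eqref{S2}, to get
\[
\E\Big[\mathbf 1_{\mathcal H}\,e^{\kappa\Sigma(T)}\frac{|y'(T)-y(T)|^\theta}{|\bz_0|^\theta}\Big]\le C_\lambda^\theta B\exp\big(\kappa e^{-aT}R\big)\Big(e^{-\alpha\Theta/4}+\e_1^{1/4}e^{C_4\Theta+C_3\theta R/a}\Big).
\]
As $T\to\infty$ we have $\theta\to0$, and by \eqref{choice} the right side tends to a limit not exceeding $1/8$. Fix $T$ so large that the right side is at most $1/4$ and the earlier requirements on $T$ are met. This fixes $\theta$, $\Gamma$ and $C'$.

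Finally, choose $\delta\le\min\{\Gamma^{-\theta},1/(4C')\}$. Since $d\le1$ and $|\bz_0|\le|\bz_0|^\theta$, \eqref{dsmall} and \eqref{tv} give
\[
\E\,d(y(T),y'(T))\le\tfrac14\delta^{-1}|\bz_0|^\theta+C'|\bz_0|\le\tfrac12d(y,y').\qedhere
\]
\end{proof}

\subsection{Bringing Distant States Together}
The unforced plate need not approach a single state. We therefore first steer it with a control in $\cN$, and then show that the noise imitates this control with positive probability.

\begin{proposition}\label{small}
There is a structural $\e_0''>0$ with the following property. If $\e_0\le\e_0''$ and $Q,\cN$ are as in Theorem \ref{main}, then (S) holds for all $\theta,\delta\in(0,1]$.
\end{proposition}

\begin{proof}
{\em Step 1: a deterministic feedback.} With $\lambda=\e_0^{-2}$, consider
\begin{equation}\label{closed}
u_{tt}+ku_t+\Delta^2u+\lambda Pu=Lu+Mu^t+p-f(u).
\end{equation}
Write $\bar y(t)$ for its solution and $N=N_\lambda(\bar y)$. Set $\mathcal U=N+2\Phi(u)-2(p,u)$. Assume $\beta\le1$ in \eqref{beta}. Then $|u|_*^2+|(Ku,u)|+|(p,u)|\le C\beta^{1/2}(N+1)$. By Lemma \ref{mult} and \eqref{chain},
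\begin{align*}
\mathcal U'+8\alpha N+2\nu\|\Delta v(u)\|^2&\le C\beta^{1/2}(N+1),\\
\big|\,\mathcal U-N-\tfrac12\|\Delta v(u)\|^2\big|&\le C\beta^{1/2}(N+1).
\end{align*}
For small $\beta$ it follows that $\mathcal U'+c\,\mathcal U\le C\beta^{1/2}$ and $N\le2\,\mathcal U+C\beta^{1/2}$. So solutions of \eqref{closed} are global, and for $V(\bar y(0))\le R$,
\begin{equation}\label{closedbound}
|\bar y(t)|^2\le C(R,\lambda)e^{-ct}+C\beta^{1/2}.
\end{equation}

Choose $\e_0''$ so small that the above holds, that $\beta\le\beta_0(1,1)$, and that the last term in \eqref{closedbound} is at most $\frac12\min\{1/4,c_1^2\}$. After a time $t_R$, every such solution then satisfies $|\bar y|\le\min\{1/2,c_1\}$.

The difference of two solutions of \eqref{closed} solves \eqref{difference}. After time $t_R$, Proposition \ref{good} applies to it on each unit interval, with $\rho=\Lambda=1$. Hence
\begin{equation}\label{merge}
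|\bar y(t)-\bar y'(t)|\longrightarrow0\quad\text{as }t\to\infty,\quad\text{uniformly for }V(\bar y(0)),\,V(\bar y'(0))\le R .
\end{equation}

{\em Step 2: following the feedback.} Choose $\varrho\in(0,1/2)$ so small that $d(y_1,y_2)\le1/2$ whenever $|y_1|,|y_2|\le1$ and $|y_1-y_2|\le3\varrho$. Fix any $t\ge t_R$ so large that the difference in \eqref{merge} is at most $\varrho$.

The function $\bar y$ solves \eqref{mild} with $W$ replaced by $\int_0^\cdot h$, where $h=-\lambda Pu$. Let $\zeta_h$ denote the corresponding convolution. By \eqref{closedbound}, both $\sup_{[0,t]}|\bar y|$ and $\int_0^t\|Q^{-1/2}h\|^2$ are bounded uniformly for $V(\bar y(0))\le R$.

The map $\mathcal F$ is Lipschitz on bounded sets. By Gronwall's lemma there is $\varrho'>0$, uniform over these data, such that the solution $y(\cdot)$ of \eqref{plate} with $y(0)=\bar y(0)$ satisfies
\[
|y(t)-\bar y(t)|\le\varrho\qquad\text{on the event}\qquad\Big\{\sup_{[0,t]}|\zeta-\zeta_h|\le\varrho'\Big\}.
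\]
A centered Gaussian measure on a separable Banach space charges every ball about the origin. So $\PP(\sup_{[0,t]}|\zeta|\le\varrho')>0$. By (G2), the event above has probability at least some $p_0>0$, again uniformly over the data.

Run two solutions with independent noises. With probability at least $p_0^2$ they satisfy $d(y(t),y'(t))\le1/2$. The supremum in (S) is thus at most $1-p_0^2/2$.
\end{proof}

\subsection{Completion of the Proofs of the Main Results}
\begin{proof}[Proof of Theorem \ref{main}]
Take $\e_0=\min\{\e_0',\e_0''\}$. The hypotheses of Theorem \ref{harris} hold by \eqref{m0} and Propositions \ref{well}, \ref{contract} and \ref{small}. Since $|\psi(y)-\psi(y')|\le2\|\psi\|_{BL}\,d(y,y')$ and $V\le C\cE$, we obtain \eqref{mixing}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{flutter}]
We check \eqref{LM} with $\sigma=1/4$. In both models $k>0$ and $L$ is a multiple of $\partial_{x_1}$. For \eqref{piston} we have $M=0$.

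For \eqref{potential} we have $Mu^t=-q^u(t)$. For fixed $s$, the angular average in \eqref{q} is the Fourier multiplier on $\R^2$ with symbol
\[
-\frac{e^{-isU\xi_1}}{2\pi}\int_{S^1}(\omega\cdot\xi)^2e^{-is\,\omega\cdot\xi}\,d\omega=e^{-isU\xi_1}\,|\xi|^2J_0''(s|\xi|),
\]
where $J_0$ is the Bessel function. Since $|J_0''(\varsigma)|\le C(1+\varsigma)^{-1/2}$, the symbol is bounded by $Cs^{-3/8}|\xi|^{13/8}$. The multiplier therefore maps $H^{7/4}(\R^2)$ to $H^{1/8}(\R^2)$ with norm at most $Cs^{-3/8}$. This bound is square integrable on $(0,r)$. So $M$ is bounded from $L^2(-r,0;Z)$ to $H^{1/8}(\Omega)$, and it is compact into $L^2(\Omega)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{examples}]
We have $\tr(\pi_\Lambda^\perp Q)=\sum_j\|\pi_\Lambda^\perp\varphi_j\|^2$, and $H^{s_0}(\Omega)$ embeds compactly in $L^2$. Hence these covariances form a tight family. The range of $Q^{1/2}$ contains every $\varphi_j$.

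In case (a), the defect is the inverse square root of the $(N_0+1)$st eigenvalue. In case (b), it is at most $Ch_0$, by Poincar\'e's inequality on each square applied to the zero extension.

If $Q$ is injective, take $\cQ=\{Q\}$. The range of $Q^{1/2}$ is dense, and the unit ball of $H^2_0$ is precompact in $L^2$. So the range contains finite dimensional subspaces of arbitrarily small defect.
\end{proof}

\section{Open Questions}
The number of modes that our proof requires is very large, because of the scales $\Lambda_j$ in Proposition \ref{flux}. We do not know whether a number that is polynomial in $U$ and $1/k$ suffices.

Theorem \ref{main} does not cover noise that acts on a fixed small number of modes, or on a small part of the panel. Such a result would require a controllability theory for the linearized plate, including the nonlocal Airy term.

Our results for potential flow concern the reduced equation \eqref{potential}. We have not studied the statistics of the flow field itself.

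\section{Appendix: Proofs of Two Known Results}
\begin{proof}[Proof of Lemma \ref{bracket}]
The sharp regularity of the Airy function states that
\[
\|v(b,c)\|_{W^{2,\infty}(\Omega)}\le C\|b\|_2\|c\|_2,\qquad b,c\in H^2_0;
\]
see \cite{fhlt} and \cite[Section 1.4]{springer}. This gives \eqref{sharp}.

For $a,b\in H^2_0$ and $\varphi\in H^2(\Omega)$, integration by parts and density give
\begin{equation}\label{parts}
\int_\Omega[a,b]\,\varphi=\int_\Omega[a,\varphi]\,b=-\int_\Omega(\operatorname{cof}D^2\varphi)\nabla a\cdot\nabla b .
\end{equation}
The choice $\varphi=F_0$ proves \eqref{Kweak}. The identity in \eqref{weak} follows from \eqref{parts} and the definition of $v$. The choice $\varphi=v(a,b)$ gives $\|\Delta v(a,b)\|\le C\|\nabla a\|_{L^4}\|\nabla b\|_{L^4}$, and \eqref{interp} completes the proof of \eqref{weak}.

Suppose that \eqref{coercive} fails for some $\e$. Then there are $a_n$ with $|a_n|_*^2>\e(\|a_n\|_2^2+\|\Delta v(a_n)\|^2)+n$. The functions $w_n=a_n/|a_n|_*$ are bounded in $H^2_0$, and $\Delta v(w_n)\to0$ in $L^2$. A subsequence converges in $Z$ to some $w\in H^2_0$ with $|w|_*=1$. By \eqref{weak} we have $v(w)=0$, so $[w,w]=0$. Taking $\varphi=|x|^2/2$ in \eqref{parts} gives $\nabla w=0$, which is a contradiction.
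\end{proof}

\begin{proof}[Proof of Theorem \ref{harris}]
We follow \cite{hms}. Optimal couplings can be chosen measurably \cite[Corollary 5.22]{villani}, so contraction estimates for point masses extend to arbitrary measures. By (C) and $d\le1$, the kernel $\sP_T$ does not increase $\cW_d$. Hence (C) also holds at every multiple of $T$.

Choose a multiple $T_1$ of $T$ so large that $\sP=\sP_{T_1}$ satisfies $\sP V\le V/4+b_*$, and that the supremum in (S) at time $T_1$, with $R=8b_*$, is at most $1-\varpi$ for some $\varpi>0$. Put $\Sigma=V(y)+V(y')$ and $\tilde d=\big(d\,(1+\gamma_0\Sigma)\big)^{1/2}$, with $\gamma_0>0$ small. By the Cauchy--Schwarz inequality,
\[
\cW_{\tilde d}\big(\sP(y,\cdot),\sP(y',\cdot)\big)^2\le\cW_d\big(\sP(y,\cdot),\sP(y',\cdot)\big)\big(1+\gamma_0\Sigma/4+2\gamma_0b_*\big).
\]
For $y\ne y'$, the ratio of the right side to $\tilde d(y,y')^2$ is bounded as follows:
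\begin{itemize}
\item by $\frac12(1+2\gamma_0b_*)$ if $d<1$;
\item by $(1-\varpi)(1+2\gamma_0b_*)$ if $d=1$ and $\Sigma\le8b_*$;
\item by $(1+4\gamma_0b_*)/(1+8\gamma_0b_*)$ if $d=1$ and $\Sigma>8b_*$.
\end{itemize}
For small $\gamma_0$ all three numbers are less than one. So $\sP$ contracts $\cW_{\tilde d}$ by a factor $q_0<1$.

Since $\tilde d\ge d\ge\min\{1,|y-y'|\}$, the measures $\sP^n(y,\cdot)$ form a Cauchy sequence in the complete Wasserstein metric associated with $\min\{1,|y-y'|\}$. Their limit $\mu$ is $\sP$-invariant by the Feller property, and $\int V\,d\mu\le b_*$ by lower semicontinuity. For $t=nT_1+s$ with $0\le s<T_1$,
\[
\cW_d(\sP_t(y,\cdot),\mu)\le q_0^n\,\cW_{\tilde d}(\sP_s(y,\cdot),\mu)\le C'q_0^nV(y)^{1/2}.
\]
Thus $\sP_t(y,\cdot)\to\mu$ weakly for every $y$. By the Feller property, $\mu$ is stationary. By dominated convergence, it is the only stationary measure.
\end{proof}

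\end{document}
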